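# Average causal effect estimation via instrumental variables without linearity: the swap assumption

Claude

*Autonomous unpublished manuscript*

## Abstract

**Background:** Under the no simultaneous heterogeneity (NOSH) assumption, the Wald estimand equals the average causal effect (ACE) of a treatment $X$ on an outcome $Y$. NOSH has two parts: the instrument effect and the treatment effect have independent modifiers, and each individual's dose–response curve is linear.

**Methods:** We replace both parts by one symmetry condition, SWAP. It allows curves that are non-linear, heterogeneous and confounded, together with heterogeneous instrument effects. For curves of degree $d$, it holds if the modifiers of the treatment effect do not modify the effect of the instrument on the first $d$ cumulants of $X$.

**Results:** Under SWAP and regularity conditions, every instrument weighting that recovers the ACE for homogeneous effects also recovers it for heterogeneous effects. The NOSH theorem is the case $d=1$. For polynomial curves of every degree, SWAP is also necessary if validity is required for all instrument distributions and treatment shifts. For a nonparametric class of curves, we give a necessary and sufficient condition on the distribution of instrument and treatment for the ACE to be identified under SWAP. Independent modifiers alone do not identify the ACE, even for quadratic curves.

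**Conclusions:** Linearity can be removed from NOSH, provided that effect modification is ruled out beyond the mean of the treatment.

## 1. Introduction

A valid instrumental variable (IV) does not by itself identify the ACE. A fourth assumption (IV4) is needed. Hartwig, Wang, Davey Smith and Davies [1] showed that the Wald estimand equals the ACE if the modifiers of the instrument effect are independent of those of the treatment effect (their Assumption 1) and the treatment effect is linear (their Assumption 2). Related conditions are known for binary treatments [2–4] and for linear random coefficient models [5,6]. A recent version of NOSH needs only a single zero covariance, but retains linearity [7]. Without linearity, the Wald estimand can differ from the ACE even if the instrument effect is constant [8].

Methods for non-linear effects impose other restrictions. Nonparametric IV regression gives everyone the same curve up to an intercept [9,10]. Control functions allow heterogeneous curves but require a scalar, monotone unobservable in the treatment equation [11,12], which generally excludes random instrument effects [13]. Hoderlein et al. [14] allow random coefficients in both equations, but the equations are linear. Chernozhukov et al. [15] allow general heterogeneity with a continuous instrument. They obtain a compliance-weighted effect, which equals the ACE when the instrument effect is homogeneous. Chen et al. [16] identify the average curve when the treatment *density* is additive in the instrument and the confounders, a condition that can fail for $X=Z+U+\varepsilon$.

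Here we allow non-linear heterogeneous curves and heterogeneous instrument effects at the same time, with discrete or continuous instruments. We give a sufficient condition for the IV estimand to equal the ACE, show in what sense it is necessary, and characterize nonparametric identification under it. Proofs are in the Supplement.

## 2. Methods

### 2.1. Notation and assumptions

Let $Z$ be the instrument, $X$ a real-valued treatment and $Y$ an integrable outcome. Let $U$ collect all unmeasured individual characteristics, including the errors of the treatment equation. A *model* satisfies

$$Z\perp\!\!\!\perp U,\qquad X=X(Z)\ \text{ with }\ X(z)=f_X(z,U),\qquad Y\perp\!\!\!\perp Z\mid X,U,\qquad \mathrm E[Y\mid X,U]=F(X).$$

The individual's curve $F(x)=\mathrm E[Y\mid do(x),U]$ is a random function on $\mathbb R$, and it may depend on the same components of $U$ as $X$. For binary $X$, it is the line through its two values. As in [1], the target is

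$$\mathrm{ACE}=\mathrm E[\beta_Y],\qquad \beta_Y=F'(X).$$

The effect is *homogeneous* if $F-F(0)$ is the same for everyone. A *design* is a distribution for $Z$. A *shift* by $a$ replaces $X(z)$ by $X(z)+a$ for everyone and leaves the curves unchanged. We write

$$\varphi_z(t)=\mathrm E[e^{itX(z)}],\qquad \rho(t)=\operatorname{ess\,sup}|\varphi_Z(t)|.$$

In particular, $\rho(t)>0$ whenever $\mathrm E[e^{itX}]\ne0$.

We begin with two classes of curves.

- **Polynomial curves:** $F(x)=\sum_{j=0}^d b_jx^j$ with random coefficients and $d\ge1$. The variables $X^d$ and $b_jX^k$ ($k\le j$) are integrable, and remain so when multiplied by the weights below.
- **Smooth curves:** $F$ is continuously differentiable, and $|F(x)|+|F'(x)|\le L(1+|x|)^p$ for some constant $p$ and random $L$ with $\mathrm E[L^4]<\infty$. All moments of $X$ are finite.

A square-integrable $w(Z)$ is a *valid weight* for a class if

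$$\mathrm E[w(Z)g(X)]=\mathrm E[g'(X)]\quad\text{for every non-random } g \text{ in the class.}\tag{1}$$

Valid weights are exactly those for which $\mathrm E[w(Z)Y]=\mathrm{ACE}$ under all homogeneous effects. Condition (1) involves only the distribution of $(Z,X)$ and plays the role of relevance. It is familiar from nonparametric IV regression [10]. For $d=1$, the Wald weight $\{Z-\mathrm E[Z]\}/\mathrm{cov}(Z,X)$ is valid.

### 2.2. The SWAP assumption

An asterisk on $X$, $Z$ or another individual characteristic refers to a second, independently drawn individual.

**Assumption (SWAP):** For almost every pair of instrument values $z,z^*$ and all real $a$,

$$\mathrm E\big[F\{X(z)+X^*(z^*)+a\}\big]=\mathrm E\big[F\{X(z^*)+X^*(z)+a\}\big].\tag{2}$$

In words, give two people different instrument values and evaluate the first person's curve at their combined dose. On average, it should not matter who received which value.

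**Theorem 1:** Let the curves be polynomial, or let them be smooth with $\rho(t)>0$ for all $t$. Let $w$ be a valid weight for the corresponding class.

(i) If SWAP holds, then $\mathrm E[w(Z)Y]=\mathrm{ACE}$.

(ii) Suppose that the curves are polynomial or that $\mathrm E[e^{itX}]$ has no zeros. Then $\mathrm E[w(Z)Y]=\mathrm{ACE}$ holds after every shift if and only if

$$\mathrm E\big[\{w(Z)-w(Z^*)\}F(X+X^*+a)\big]=0\quad\text{for all }a.\tag{3}$$

Condition (3) is an average of (2), and it is the exact requirement for one given weight.

**Corollary 1:**

(a) Suppose SWAP holds and the curves have degree at most $d$. Let $h$ be the population two-stage least squares (TSLS) fit of $Y$ on $1,X,\dots,X^d$, using any functions of $Z$ that satisfy the usual rank condition. Then $\mathrm{ACE}=\mathrm E[h'(X)]$.

(b) Let $Z$ be scalar with finite variance and $\mathrm{cov}(Z,X)\neq0$. Let $X$ have all moments and a positive, continuously differentiable density $f$, and let $\rho>0$. The Wald estimand equals the ACE in every SWAP model with smooth curves if and only if

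$$\mathrm E[Z\mid X]-\mathrm E[Z]=-\mathrm{cov}(Z,X)\,f'(X)/f(X).\tag{4}$$

Equation (4) can be checked without outcome data. It holds for jointly normal $(Z,X)$ by Stein's identity [17], whose role for normal instruments is known [15]. It can also hold for a binary instrument. If $X$ is standard logistic and $P(Z=1\mid X)=1/(1+e^{-X})$, both sides equal $1/(1+e^{-X})-1/2$.

The next result expresses SWAP in terms of effect modifiers.

**Proposition 1:**

(a) For linear curves, (2) is equivalent to $\mathrm{cov}\{\beta_Y,X(z)-X(z^*)\}=0$.

(b) SWAP holds if $X(z)=G(z)+A$, where the random function $G$ is independent of $(A,F-F(0))$.

(c) Let $W$ be a function of $U$ that determines $F-F(0)$. SWAP holds if, for each $t$, $\mathrm E[e^{itX(z)}\mid W]$ is a function of $z$ times a function of $W$.

(d) Let $W$ be as in (c) and let the curves have degree at most $d$. SWAP holds if each of the first $d$ conditional cumulants of $X(z)$ given $W$ is a function of $z$ plus a function of $W$. This condition is also necessary for (2) to hold for all curves $v(W)p(x)$ with $v$ bounded and $\deg p\le d$.

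Thus a linear effect requires that $W$ not modify the effect of $Z$ on the mean of $X$. A quadratic effect adds the same requirement for the variance, and a cubic effect for the third cumulant. In (b), the whole curve may be confounded through $A$, and the intercept $F(0)$ may depend on anything in $U$.

### 2.3. SWAP generalizes earlier IV4 assumptions

**Homogeneity.** A homogeneous treatment effect of any shape is Proposition 1(b) with $A=0$. A homogeneous instrument effect is Proposition 1(b) with non-random $G$.

**NOSH.** NOSH makes $\beta_Y$ uncorrelated with the individual instrument effects. Summing or integrating these effects from $z^*$ to $z$ gives the condition in Proposition 1(a). Theorem 1 of [1] is therefore the case $d=1$ of Theorem 1(i) with the Wald weight.

**Covariance conditions.** In the absence of covariates, Proposition 1(a) is the no common effect modifier condition for binary treatments [3,4]. It is also Wooldridge's condition that $\mathrm{cov}(\beta_Y,X\mid Z)$ be constant [6]. For $d=1$ and the Wald weight, (3) becomes $\mathrm{cov}\{\beta_Y,\mathrm{cov}(X,Z\mid U)\}=0$, which is the condition in [7].

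### 2.4. SWAP cannot be weakened for polynomial curves

An assumption about effect modification should not depend on how the instrument happens to be distributed, or on a constant added to everyone's treatment. Subject to these two requirements, SWAP is necessary.

Call a design *basic* if it is supported on exactly $d+1$ values $z$ whose vectors $(1,\mathrm E[X(z)],\dots,\mathrm E[X(z)^d])$ are linearly independent. In a basic design, the IV fit $h$ is the unique polynomial of degree at most $d$ with $\mathrm E[Y-h(X)\mid Z]=0$.

**Theorem 2:** Let the curves have degree at most $d$, with the moment conditions holding at every $z$. Suppose that a basic design exists. The following are equivalent:

(i) Equation (2) holds for all $z,z^*,a$.

(ii) In every basic design and after every shift, $\mathrm E[h'(X)]=\mathrm{ACE}$.

Suppose further that each $X(z)$ and the coefficients are bounded, and that (i) fails. Then there are a basic design and a shift with the following property. For small $\varepsilon>0$, the model with binary outcome and curves $\frac12+\varepsilon F$ has the same distribution of $(Z,X,Y)$ as a model with a homogeneous effect of degree at most $d$ and a different ACE.

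The last statement shows that the failure is not specific to TSLS: no estimator can be consistent in both models.

### 2.5. An exact criterion for nonparametric identification

The ACE can be identified even when no valid weight exists. To determine when, consider *Fourier curves*

$$F(x)=\int e^{itx}M(dt),\qquad K=\mathrm E\int(1+t^2)\,|M|(dt)<\infty,$$

where $F$ is real and $M$ is a random complex measure. This class is of the type introduced by Barron [18]. Every three times continuously differentiable function on a compact interval extends to a curve of this form. No moments of $X$ are required.

Fix the distribution of $(Z,X)$. We call the ACE *identified* if any two SWAP models with Fourier curves that share this distribution, and agree on the distribution of $(Z,X,Y)$, have the same ACE. Where $\rho(t)>0$, put $\chi_z(t)=\varphi_z(t)/\rho(t)$.

**Theorem 3:** The ACE is identified if and only if $\rho(t)>0$ for all $t$ and every complex measure $\lambda$ with $\int(1+t^2)\,d|\lambda|<\infty$ satisfies

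$$\int\chi_Z(t)\,\lambda(dt)=0\ \text{ almost surely}\quad\Longrightarrow\quad\int it\,\mathrm E[\chi_Z(t)]\,\lambda(dt)=0.\tag{5}$$

If $\rho$ is positive and continuous, (5) is equivalent to $\inf_w\Delta(w)=0$ over bounded real $w$, where

$$\Delta(w)=\sup_t\frac{\big|\mathrm E[\{w(Z)-it\}e^{itX}]\big|}{(1+t^2)\rho(t)}.$$

Whenever $\rho$ is positive, every SWAP model satisfies

$$|\mathrm E[w(Z)Y]-\mathrm{ACE}|\le K\Delta(w).\tag{6}$$

If the ACE is not identified, then every SWAP model with binary $Y$ and Fourier curves bounded away from 0 and 1 is observationally equivalent to one with a different ACE.

By (6), $\mathrm{ACE}=\lim\mathrm E[w_n(Z)Y]$ for any weights with $\Delta(w_n)\to0$.

**Corollary 2:** Let $A$, $V$ and $Z$ be independent, and let the characteristic function of $A$ have no zeros.

(a) If $X=g(Z)+A$, the ACE is identified if and only if the support of $g(Z)$ has no isolated points.

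(b) If $X=VZ+A$, where $V>0$, $\mathrm E[V]<\infty$ and $Z$ has support $\mathbb R$, the ACE is identified.

Part (b) allows the instrument effect to have any positive distribution with finite mean.

Part (a) shows that the completeness condition of nonparametric IV regression [9] is not enough. Let $A$ be normal and let $g(Z)$ have support $\{0,1,\frac12,\frac13,\dots\}$. A bounded homogeneous curve is then identified, because its convolution with the normal density is entire and is known on a set with a limit point. With heterogeneous curves, the ACE is not identified.

## 3. Worked examples

The following calculations are exact. In the first two examples, $Z\sim\mathrm{Binomial}(2,\frac12)$, $Q$ and $R$ are fair random signs, and $e$ is uniform on $(-1,1)$, all independent. In both, $\mathrm E[X(z)]=z$ and $\mathrm E[X(z)^2]=\frac43+2z^2$, so the design is basic for $d=2$.

**Example 1: SWAP holds and NOSH fails.** Let

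$$X(z)=Q+e+(1+R)z,\qquad F(x)=(1+Q)x^2.$$

Proposition 1(b) applies. Here $\mathrm{ACE}=\mathrm E[2(1+Q)X]=4$ and $\mathrm E[Y\mid Z=z]=\frac43+2z+2z^2$. The Wald estimand is 6. The quadratic IV fit is $h(x)=2x+x^2$, and $\mathrm E[h'(X)]=4$. The fit differs from the average curve $\mathrm E[F(x)]=x^2$, but its average derivative is correct.

**Example 2: independent modifiers are not enough.** Let

$$X(z)=QR+e+(1+R)z,\qquad F(x)=Qx^2/2.$$

The instrument effect depends only on $R$ and the curve only on $Q$, so Assumption 1 of [1] holds. Monotonicity also holds. However, $\mathrm{ACE}=\mathrm E[QX]=0$, while $\mathrm E[Y\mid Z=z]=z$ and hence $h(x)=x$.

By the construction in section 4 of the Supplement, the binary-outcome model with curves $\frac12+\varepsilon F$ is observationally equivalent to a model with constant linear effect $\varepsilon$. Both models satisfy Assumption 1, and their ACEs are 0 and $\varepsilon$. SWAP fails because $Q$ modifies the effect of $Z$ on the variance: $\mathrm{var}\{X(z)\mid Q\}=(Q+z)^2+\frac13$.

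**Example 3: lognormal instrument effects.** Let $X(z)=Vz+A$, where $\log V$ is normal with variance $\sigma^2$ and is independent of $(A,F-F(0))$. Let $F'$ be continuous and uniformly bounded, and let $A$ be integrable. Put $r(z)=\mathrm E[F\{X(z)\}]$, which is observable when $Z$ has support $\mathbb R$.

Weighting the distribution of $V$ by $V/\mathrm E[V]$ gives the distribution of $e^{\sigma^2}V$. Therefore $r'(z)=\mathrm E[V]\,\mathrm E[F'(e^{\sigma^2}Vz+A)]$, and

$$\mathrm{ACE}=\mathrm E[r'(e^{-\sigma^2}Z)]/\mathrm E[V].$$

The compliance-weighted estimand of [15] is $\mathrm E[r'(Z)]/\mathrm E[V]$. Evaluating the slope at a shrunken instrument value removes the weighting.

## 4. Discussion

The linearity assumption in NOSH cannot simply be deleted (Example 2). It can be removed once the absence of common modifiers is extended from the mean of the treatment to its higher cumulants. The resulting estimands are those one would use for homogeneous effects. For polynomial curves they can be computed with standard TSLS software, although the fitted curve should not be read as the average dose–response curve (Example 1).

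Our necessity results have a definite scope. Theorem 2 shows that SWAP is the weakest possible assumption for polynomial curves. For smooth curves, Theorem 1(ii) gives the exact condition for each valid weight, and we do not claim that SWAP itself is necessary. Theorem 3 is exact for SWAP with Fourier curves. A narrower model, such as that of Proposition 1(b), may identify the ACE in further cases. We have not studied convergence rates when no valid weight exists.

Like NOSH, SWAP cannot be guaranteed by randomizing the instrument. Proposition 1(d) suggests a partial check. Across strata of a suspected modifier of the treatment effect, one can compare the effect of the instrument on the variance and third cumulant of the treatment, as well as on its mean. The relevant scale is that of $X$ itself, so multiplicative interactions between confounders in the treatment equation will often violate SWAP.

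# Supplementary material

## 1. Preliminaries

Define

$$\psi_z(a)=\mathrm E[F\{X(z)+a\}],\qquad (C_zg)(a)=\mathrm E[g\{a+X(z)\}].$$

The operators $C_z$ commute with each other and with differentiation. Since $Z\perp\!\!\!\perp U$,

$$\mathrm E[Y\mid Z=z]=\psi_z(0),\qquad \mathrm{ACE}=\mathrm E[\psi_Z'(0)].$$

SWAP states that $C_{z^*}\psi_z=C_z\psi_{z^*}$. In each class of curves, the stated moment conditions justify exchanging derivatives and expectations.

**Lemma 1:** A function $\Psi$ vanishes identically in either of the following cases.

(a) It is a polynomial of degree at most $d$, and $\mathrm E[\Psi(\cdot+N)]\equiv0$ for some $N$ with $d$ moments.

(b) It is continuous with polynomial growth, and for each $t_0$ there is an $N$ with all moments such that $\mathrm E[e^{it_0N}]\neq0$ and $\mathrm E[\Psi(\cdot+N)]\equiv0$.

*Proof.* In (a), averaging over $N$ preserves the leading term.

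For (b) we use the standard division argument of Wiener's Tauberian theory. The characteristic function $\varphi$ of $N$ is infinitely differentiable and is non-zero on an open interval around $t_0$. For an infinitely differentiable $u$ with compact support in this interval, $k(a)=\int e^{-ita}u(t)/\varphi(t)\,dt$ is a Schwartz function. Hence

$$0=\int k(a)\,\mathrm E[\Psi(a+N)]\,da=\int\Psi(y)\,\mathrm E[k(y-N)]\,dy=\int\Psi(y)\int e^{-ity}u(t)\,dt\,dy.$$

So the Fourier transform of the tempered distribution $\Psi$ vanishes near every $t_0$, and $\Psi=0$. ∎

**Lemma 2:**

(a) Any distribution of a random vector $(Z,X,S)$ with $S\perp\!\!\!\perp Z$ arises from a model in which $S$ is a component of $U$.

(b) Let $r(X,Z)$ be bounded with $\mathrm E[r(X,Z)\mid Z]=0$. There is a model with the same distribution of $(Z,X)$ in which a bounded component $B$ of $U$ satisfies $\mathrm E[B\mid X,Z]=r(X,Z)$.

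*Proof.* (a) Take $U=(S,\xi)$, with $\xi$ uniform on $(0,1)$ and independent of $(Z,S)$. Let $X(z)$ be the $\xi$-quantile of the conditional distribution of $X$ given $Z=z$ and $S$.

(b) Choose $c>\sup|r|$. Draw $B\in\{-c,c\}$ with $P(B=c\mid X,Z)=\{1+r(X,Z)/c\}/2$. Then $\mathrm E[B\mid X,Z]=r(X,Z)$ and $P(B=c\mid Z)=\frac12$. Thus $B\perp\!\!\!\perp Z$, and (a) applies. ∎

## 2. Proof of Proposition 1

The intercept $F(0)$ contributes equally to both sides of (2), so it can be ignored.

(a) The difference between the two sides is

$$\mathrm E[\beta_Y\{X(z)-X(z^*)\}]-\mathrm E[\beta_Y]\,\mathrm E[X(z)-X(z^*)].$$

(b) The pair $(G,G^*)$ is exchangeable and independent of $(A,A^*,F-F(0))$. Exchanging $G$ and $G^*$ turns one side of (2) into the other.

(c) Given $(W,W^*)$, the characteristic function of $X(z)+X^*(z^*)$ is a product of four factors, depending on $z$, $W$, $z^*$ and $W^*$ respectively. The factors in $z$ and $z^*$ are values of the same function, so the product is symmetric in $z,z^*$. Since $W$ determines $F-F(0)$, (2) follows.

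(d) Cumulants add over independent variables. Given $(W,W^*)$, the first $d$ cumulants of $X(z)+X^*(z^*)$ are therefore symmetric in $z,z^*$. So are its first $d$ moments, which gives (2).

Conversely, suppose (2) holds for all $v(W)p(x)$. Given $W$, the two sums in (2) then have the same first $d$ moments, and so the same first $d$ cumulants $\kappa_j$. That is,

$$\kappa_j\{X(z)\mid W\}+\kappa_j\{X(z^*)\}=\kappa_j\{X(z^*)\mid W\}+\kappa_j\{X(z)\}.$$

Fixing $z^*$ gives the additive form. ∎

## 3. Proofs of Theorem 1 and Corollary 1

The bias after a shift by $a$ is

$$\Psi(a)=\mathrm E[w(Z)\psi_Z(a)-\psi_Z'(a)].$$

This is a polynomial of degree at most $d$ in the polynomial case. In the smooth case it is continuous with polynomial growth.

**Theorem 1(i).** For almost every $z^*$, SWAP gives

$$C_{z^*}\Psi(a)=\mathrm E\big[w(Z)\,C_Z\psi_{z^*}(a)-C_Z\psi_{z^*}'(a)\big]=\mathrm E[w(Z)g(X)-g'(X)],$$

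where $g=\psi_{z^*}(\cdot+a)$. This $g$ is non-random and belongs to the class, so the right-hand side is zero by (1).

Now apply Lemma 1 with $N=X(z^*)$. In the smooth case, $\rho(t_0)>0$ ensures that $\varphi_{z^*}(t_0)\ne0$ on a set of $z^*$ of positive probability, so a suitable $z^*$ exists for each $t_0$. Thus $\Psi\equiv0$, and $\Psi(0)=0$ is the claim.

**Theorem 1(ii).** We have

$$\mathrm E[\Psi(a+X^*)]=\mathrm E[w(Z)F(X+X^*+a)]-\mathrm E[F'(X+X^*+a)].$$

Apply (1) to $(Z^*,X^*)$ with $g(x)=\mathrm E[F(X+x+a)]$. The last expectation becomes $\mathrm E[w(Z^*)F(X+X^*+a)]$. So $\mathrm E[\Psi(a+X^*)]$ is the left-hand side of (3). By Lemma 1 with $N=X^*$, it vanishes for all $a$ if and only if $\Psi\equiv0$. ∎

**Corollary 1(a).** Write $p(x)=(1,x,\dots,x^d)^\top$ and let $q(Z)$ be the instruments. The TSLS coefficient vector is $D\,\mathrm E[q(Z)Y]$, where $D$ is a left inverse of $\mathrm E[q(Z)p(X)^\top]$. Hence $\mathrm E[h'(X)]=\mathrm E[w(Z)Y]$ for $w(Z)=\mathrm E[p'(X)]^\top Dq(Z)$. This weight satisfies $\mathrm E[w(Z)p(X)]=\mathrm E[p'(X)]$, so it is valid and Theorem 1(i) applies.

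**Corollary 1(b).** Homogeneous models satisfy SWAP. By Theorem 1(i), the stated property is therefore equivalent to validity of the Wald weight $w$. For compactly supported $g$, integration by parts shows that (1) is equivalent to $\mathrm E[w(Z)\mid X]=-f'(X)/f(X)$, which is (4). The identity extends to all smooth curves by truncation and dominated convergence, since $w(Z)$ is square-integrable and $X$ has all moments. ∎

## 4. Proof of Theorem 2

That (i) implies (ii) follows from Corollary 1(a), because shifts preserve (2).

Assume (ii). Let $\mathcal P$ be the space of polynomials of degree at most $d$, and put $T_zp=\mathrm E[p\{X(z)\}]$. The support $S$ of a basic design indexes a basis $\{T_z:z\in S\}$ of the dual of $\mathcal P$. Let $h_{S,a}\in\mathcal P$ be determined by

$$T_zh_{S,a}=\psi_z(a),\qquad z\in S.$$

After a shift by $a$, the IV estimand in a design $\pi$ on $S$ is $\sum_z\pi_zT_zh_{S,a}'$, and the ACE is $\sum_z\pi_z\psi_z'(a)$. These agree for all positive $\pi$, so

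$$T_zh_{S,a}'=\psi_z'(a),\qquad z\in S.\tag{S1}$$

*The fit does not depend on the design.* Fix $S$ and $z\notin S$. Since $T_z1=1$, the functional $T_z$ is non-zero, and it can replace some element of the basis to give a new basis $\tilde S$. Put $q=h_{S,a}-h_{\tilde S,a}$. By the definition of the fits and (S1), both $q$ and $q'$ are annihilated by the $d$ independent functionals indexed by $S\cap\tilde S$. Their common kernel is one-dimensional.

A non-constant polynomial is linearly independent of its derivative, so $q$ is constant. Since $d\ge1$ and each functional maps 1 to 1, $q=0$. Writing $h_a=h_{S,a}$, we conclude that $T_zh_a=\psi_z(a)$ for every $z$.

*The fit moves with the shift.* The coefficients of $h_a$ are polynomials in $a$. Differentiating $T_zh_a=\psi_z(a)$ and using (S1) gives $T_z\,\partial_ah_a=T_zh_a'$ for $z\in S$. Hence $\partial_ah_a=h_a'$, so $h_a(x)=h_0(x+a)$.

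It follows that $\psi_z=C_zh_0$ for all $z$. Then $C_{z^*}\psi_z=C_{z^*}C_zh_0$ is symmetric in $z,z^*$, which is (i).

*Observational equivalence.* If (i) fails, choose a basic design and a shift for which $\mathrm E[h'(X)]\ne\mathrm{ACE}$, and absorb the shift into $X$. The function

$$r(X,Z)=\mathrm E[F(X)\mid X,Z]-h(X)$$

is bounded and has conditional mean zero given $Z$. Take $B$ from Lemma 2(b), and give that model the curves $\frac12+\varepsilon\{B+h(x)\}$.

For small $\varepsilon$, these curves and the curves $\frac12+\varepsilon F$ lie in $[0,1]$ on the range of $X$. With Bernoulli outcomes, both models have

$$P(Y=1\mid X,Z)=\tfrac12+\varepsilon\,\mathrm E[F(X)\mid X,Z].$$

They therefore have the same observed distribution. Their ACEs are $\varepsilon\,\mathrm E[h'(X)]$ and $\varepsilon\,\mathrm E[F'(X)]$, which differ. ∎

## 5. Proof of Theorem 3

### 5.1. Sufficiency and the bias bound

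Let $\rho>0$ and take a SWAP model. Put $m(dt)=\mathrm E[|M|(dt)]$. The measure $\mathrm E[e^{itX(z)}M(dt)]$ has a jointly measurable density $\ell(z,t)$ with respect to $m$, with $|\ell|\le1$. Thus

$$\psi_z(a)=\int e^{ita}\ell(z,t)\,m(dt).$$

By SWAP, uniqueness of Fourier transforms and Fubini's theorem, for $m$-almost every $t$ we have

$$\varphi_{z^*}(t)\ell(z,t)=\varphi_z(t)\ell(z^*,t)\quad\text{for almost all }z,z^*.$$

Multiply by $\overline{\varphi_{z^*}(t)}$ and average over $z^*$. As $\mathrm E|\varphi_Z(t)|^2>0$, this gives $\ell(z,t)=c(t)\chi_z(t)$ for a measurable $c$. Since $\operatorname{ess\,sup}|\chi_Z(t)|=1$, we have $|c|\le1$.

With $\lambda=c\,m$, we obtain $\int(1+t^2)\,d|\lambda|\le K$ and

$$\mathrm E[Y\mid Z]=\int\chi_Z\,d\lambda,\qquad \mathrm{ACE}=\int it\,\mathrm E[\chi_Z(t)]\,\lambda(dt).\tag{S2}$$

If two models have the same observed distribution, apply (5) to the difference of their measures $\lambda$. Their ACEs are then equal.

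Also, (S2) gives $\mathrm E[w(Z)Y]-\mathrm{ACE}=\int\mathrm E[\{w(Z)-it\}\chi_Z(t)]\,\lambda(dt)$, which proves (6).

### 5.2. Constructing heterogeneous curves

Let $I=\{t:\rho(t)<\frac12\}$. Let $\nu$ be a probability measure on $I$ with finite second moment, and let $c(z,t)$ be measurable with $|c|\le1$. We construct a model with the given distribution of $(Z,X)$, uniformly bounded Fourier curves, and

$$\psi_z(a)=\operatorname{Re}\int e^{ita}c(z,t)\,\nu(dt).\tag{S3}$$

Draw $T\sim\nu$ independently of $(Z,X)$ and put

$$k=c(Z,T)\,\frac{e^{-iTX}-\overline{\varphi_Z(T)}}{4\{1-|\varphi_Z(T)|^2\}}.$$

Almost surely $|k|\le1/[4\{1-|\varphi_Z(T)|\}]\le\frac12$. Moreover,

$$\mathrm E[k\mid Z,T]=0,\qquad \mathrm E[ke^{iTX}\mid Z,T]=c(Z,T)/4.$$

Given $(Z,X,T)$, draw $\Theta\in[0,2\pi)$ with density $\{1+2\operatorname{Re}(ke^{-i\theta})\}/(2\pi)$. Then $\mathrm E[e^{i\Theta}\mid Z,X,T]=k$, while $\Theta$ is uniform given $(Z,T)$. Hence $(T,\Theta)\perp\!\!\!\perp Z$, and Lemma 2(a) applies. The curves $4\cos(\Theta+Tx)$ satisfy (S3).

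### 5.3. Necessity

Suppose the criterion fails. We first find a SWAP model with uniformly bounded Fourier curves $H$, with $\psi_Z(0)=0$ almost surely, and with a non-zero ACE.

*Case 1: $\rho(t_0)=0$ for some $t_0$.* Then $t_0\ne0$. Take $\nu=\delta_{t_0}$ and $c=i$ in (S3), so that $\psi_z(a)=-\sin(t_0a)$. Since $\varphi_Z(t_0)=0$ almost surely, both sides of (2) vanish. The ACE is $-t_0$.

*Case 2: $\rho>0$ and $\lambda$ violates (5).* Rescale $\lambda$ so that $\int it\,\mathrm E[\chi_Z]\,d\lambda=1$. Apply section 5.2 with $\nu$ proportional to the restriction of $|\lambda|$ to $I$, and with $c(z,t)=\chi_z(t)\,(d\lambda/d|\lambda|)(t)$. Multiply the resulting curves by $|\lambda|(I)$, omitting this term if $|\lambda|(I)=0$. Then add the non-random curve

$$\operatorname{Re}\int_{\mathbb R\setminus I}e^{itx}\rho(t)^{-1}\lambda(dt),$$

which is a Fourier curve because $\rho\ge\frac12$ outside $I$. The sum $H$ has

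$$\psi_z(a)=\operatorname{Re}\int e^{ita}\chi_z(t)\,\lambda(dt).$$

SWAP holds because $\varphi_{z^*}\chi_z=\varphi_z\chi_{z^*}$. Also $\psi_Z(0)=0$ almost surely, and the ACE is 1.

*Hiding the effect.* In either case, $r(X,Z)=\mathrm E[H(X)\mid X,Z]$ is bounded and has conditional mean zero given $Z$. Take $B$ from Lemma 2(b). Form a population consisting in equal parts of the model with curves $\frac12+\varepsilon H$ and the model with constant curves $\frac12-\varepsilon B$. Use Bernoulli outcomes and a small $\varepsilon>0$.

The two parts have the same distribution of $(Z,X)$, and so the same operators $C_z$. SWAP is linear in $\psi$, so the mixture satisfies it. In the mixture, $P(Y=1\mid X,Z)=\frac12$ and the ACE is non-zero. The model $F\equiv\frac12$ has the same observed distribution and an ACE of zero. Hence the ACE is not identified.

For the final assertion of the theorem, take a binary-outcome SWAP model with curves in $[\delta,1-\delta]$, and let $0<\eta<2\delta$. Replace its curves by $\frac12+(F-\frac12)/(1-\eta)$. Mix this model, with weight $1-\eta$, with the fair-coin model of non-zero ACE just constructed. The observed distribution equals the original one, and the ACE has changed.

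### 5.4. The approximation form of the criterion

Let $\rho$ be positive and continuous. For bounded complex $w$, the functions

$$v_w(t)=\frac{\mathrm E[w(Z)\chi_Z(t)]}{1+t^2},\qquad v(t)=\frac{it\,\mathrm E[\chi_Z(t)]}{1+t^2}$$

are continuous and vanish at infinity. By the Hahn–Banach and Riesz representation theorems, $v$ lies in the uniform closure of the linear space $\{v_w\}$ if and only if every finite complex measure annihilating all $v_w$ also annihilates $v$.

Write such a measure as $(1+t^2)\lambda(dt)$. It annihilates all $v_w$ exactly when $\int\chi_Z\,d\lambda=0$ almost surely. The closure condition is therefore (5).

Finally, $\|v_w-v\|_\infty=\Delta(w)$. Replacing $t$ by $-t$ shows that $\Delta(\bar w)=\Delta(w)$. By convexity, $\Delta(\operatorname{Re}w)\le\Delta(w)$, so real weights suffice. ∎

## 6. Proof of Corollary 2

Let $\varphi_A$ be the characteristic function of $A$. In both parts $\rho=|\varphi_A|$. In (b), this is because $\mathrm E[e^{itVz}]\to1$ as $z\to0$.

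For $\lambda$ as in Theorem 3, put

$$u(y)=\int e^{ity}\frac{\varphi_A(t)}{|\varphi_A(t)|}\,\lambda(dt).$$

This function is bounded and has a bounded continuous derivative. Every infinitely differentiable function with compact support arises in this way.

(a) Condition (5) says that $u\{g(Z)\}=0$ almost surely implies $\mathrm E[u'\{g(Z)\}]=0$. The premise makes $u$ vanish on the support of $g(Z)$. If that support has no isolated points, $u'$ vanishes on it as well.

An isolated point $y_0$ has positive probability. A function $u$ supported close to $y_0$, with $u(y_0)=0$ and $u'(y_0)=1$, then violates (5).

(b) Condition (5) says that $\mathrm E[u(Vz)]=0$ for almost every $z$ implies $\mathrm E[u'(VZ)]=0$. By continuity, the premise holds for every real $z$. Thus $u(0)=0$ and $|u(y)|\le C\min(|y|,1)$ for some constant $C$. For $0<\operatorname{Re}s<1$, Fubini's theorem gives

$$0=\int_0^\infty z^{-s-1}\mathrm E[u(Vz)]\,dz=\mathrm E[V^s]\int_0^\infty y^{-s-1}u(y)\,dy.$$

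The last integral is analytic in this strip. It vanishes for real $s$, where $\mathrm E[V^s]>0$, and hence throughout the strip. Uniqueness of the Mellin transform gives $u=0$ on $(0,\infty)$. The same argument with negative $z$ gives $u=0$ on $(-\infty,0)$. So $u\equiv0$, and (5) holds. ∎
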